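# The optimal constant in the t-adic Littlewood problem: finite fields, three letters, and generalised Thue–Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badziahin proved that for rational $u\neq0,\pm1$ the generalised Thue–Morse function $g_u$ violates the $t$-adic Littlewood conjecture with the largest possible constant, $1/2$. Over finite fields these functions give no counterexamples. We construct explicit Mahler functions with constant $1/2$ over every non-prime field of characteristic different from 2, finite fields included. Over $\mathbb F_9$ or $\mathbb R$, for example, the coefficients can take only three values, which is the minimum. Over every odd prime field we obtain the constant $1/4$. We also extend Badziahin's theorem to all but finitely many algebraic $u$ of each degree, and show that the set of counterexamples has infinite logarithmic dimension in odd characteristic.

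## 1. Introduction

Let $K$ be a field. For $\alpha\in K((t^{-1}))$ put $|\alpha|=2^{\deg\alpha}$, $\|\alpha\|=\min_{P\in K[t]}|\alpha-P|$, and
$$m(\alpha)=\inf_{0\ne Q\in K[t],\ k\ge0}|Q|\cdot\|Qt^k\alpha\|.$$
The $t$-adic Littlewood conjecture of de Mathan and Teulié [MT] asserts that $m(\alpha)=0$ for all $\alpha$. Always $m(\alpha)\le 1/2$. We call $\alpha$ **optimal** if $m(\alpha)=1/2$. In the notation of [B], this means $\alpha\in\mathbf{Elc}_{1/2}$.

Write the fractional part of $\alpha$ as $\sum_{n\ge0}a_nt^{-n-1}$. Then $\alpha$ is optimal exactly when all the shifted Hankel determinants
$$H_{n,l}=\det(a_{n+i+j})_{0\le i,j<l}\qquad(n\ge0,\ l\ge1)$$
are nonzero (Lemma 1 below).

### Known results

**Characteristic zero.** Let $s(n)$ be the binary digit sum of $n$, and let
$$g_u=t^{-1}\prod_{h\ge0}(1+ut^{-2^h})=\sum_{n\ge0}u^{s(n)}t^{-n-1}.$$
Badziahin [B] proved that $g_u$ is optimal for $u\in\mathbb Q\setminus\{0,\pm1\}$. His argument covers all $u\in\mathbb C^*$ other than algebraic units. He also showed that $m(g_u)=0$ whenever $u$ lies in a finite field.

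The recent paper [E] gives an optimal series whose coefficients take eight integer values. It observes that at least three are needed and asks for the least possible number.

**Finite fields.** Counterexamples were found in characteristic 3 by Adiceam, Nesharim and Lunnon [ANL], and in characteristics 5, 7 and 11 by Garrett and Robertson [GR]. Adiceam and Badziahin [AB] treated all characteristics $p\equiv3\pmod 4$, and Lai and Sprang [LS] all odd $p$.

Let $2^r$ be the largest power of 2 dividing $p-1$. Theorem 1.2 of [LS] gives the constant $2^{-2^{r+1}}$. Their Proposition 2.3 gives $2^{-2^r}$ for a polynomial multiple of the same series. This is at most $1/4$, and it is not bounded away from zero as $p$ varies. I know of no earlier optimal series over a finite field.

For odd $q$, Badziahin, Pavlenkov and Zorin [BPZ] proved that the counterexamples over $\mathbb F_q$ have infinite Hausdorff measure for the gauge $h_A(\rho)=(\log(1/\rho))^{-A}$ whenever $0<A\le\frac{q-1}{2}\log_2(q-1)$.

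### New results

For $\gamma\in K$ define
$$\Phi_\gamma(t)=\sum_{h\ge0}\frac{t^{2^h}}{(t^2-\gamma)(t^4-\gamma)\cdots(t^{2^{h+1}}-\gamma)}.$$
This is the unique solution in $t^{-1}K[[t^{-1}]]$ of the Mahler equation
$$(t^2-\gamma)\,\Phi(t)=\Phi(t^2)+t.\tag{1}$$

**Theorem A.** *Let $\operatorname{char}K\ne2$ and let $\gamma\in K$ be a non-square.*

1. *We have $m(\Phi_\gamma)=1/4$.*
2. *For every field $L\supsetneq K$ and every $c\in L\setminus K$, the series $(\Phi_\gamma+c)/(t-1)$ is optimal.*

Every prime field other than $\mathbb F_2$ contains a non-square. So Theorem A gives an optimal Mahler function over every non-prime field of characteristic different from 2. For finite fields, put
$$M(q)=\max\{m(\alpha):\alpha\in\mathbb F_q((t^{-1}))\}.$$

| $q$ odd | from [LS] | from Theorem A |
|---|---|---|
| $q=p^k$, $k\ge2$ | $M(q)\ge2^{-2^r}$ | $M(q)=1/2$ |
| $q=p\equiv1\pmod4$ | $M(q)\ge2^{-2^r}$, with $r\ge 2$ | $M(q)\ge1/4$ |
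| $q=p\equiv3\pmod4$ | $M(q)\ge1/4$ | the same |

The value $1/4$ is the best constant valid for all odd $q$. Indeed, over $\mathbb F_3$ the conditions $H_{n,1}H_{n,2}\ne0$ force $a_{n+2}=-a_n$ for all $n$, and then $H_{0,3}=0$.

Next, let $(f_n)_{n\ge1}=(0,0,1,0,0,1,1,0,\dots)$ be the paperfolding sequence. Thus $f_n$ is 0 or 1 according as the odd part of $n$ is 1 or 3 modulo 4.

**Theorem B.** *Let $L$ have characteristic 0 or $p\equiv3\pmod4$, and let $c\in L$ lie outside the prime field. Then all shifted Hankel determinants of the three-valued sequence*
$$(c+f_n+f_{n+1})_{n\ge1}$$
*are nonzero. No sequence with at most two values has this property, over any field.*

Taking $c=i$ gives a series over $\mathbb Z[i]$ that is optimal and stays optimal modulo every prime $p\equiv3\pmod4$. In contrast, $g_u$ stops being a counterexample modulo every prime.

The next theorem extends Badziahin's optimality theorem within his own family.

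**Theorem C.** *Let $u\in K^*$. If some absolute value $|\cdot|_v$ on $K$ satisfies $|u|_v\ge6$ or $|u|_v\le1/6$, then $g_u$ is optimal.*

*Consequently, if $u\in\mathbb C^*$ and $g_u$ is not optimal, then $u$ is an algebraic unit and all its conjugates lie in the annulus $1/6<|z|<6$. For each $D$, only finitely many such $u$ have degree at most $D$.*

The argument of [B] leaves infinitely many $u$ undecided in every number field with infinite unit group. Theorem C leaves finitely many. The degree bound is needed, because $H_{2^k-1,2}=u^2(u^k-1)$ for $k\ge1$, so every root of unity is an exception.

**Theorem D.** *For odd $q$, the set $\{\alpha\in t^{-1}\mathbb F_q[[t^{-1}]]:m(\alpha)>0\}$ has infinite Hausdorff $h_A$-measure for every $A>0$.*

**What is not proved.** We do not settle the conjecture over finite fields of characteristic 2. We do not decide between $M(p)=1/4$ and $M(p)=1/2$ for primes $p\ge5$. The three letters in Theorem B are not rational integers, so the question of [E] remains open over $\mathbb Z$.

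**Sources of the ideas.** Descent along $t\mapsto t^2$, with a quadratic non-residue as the obstruction, comes from [AB] and [LS]. The new ingredients in Theorem A are equation (1), which needs only one irreducible quadratic, and Proposition 5. Theorem C combines the determinant factorisations of [B] with Rutishauser's quotient–difference relations [R]. Both are reproved below.

## 2. The excess of a rational approximation

Write $f\in K(t)$ in lowest terms as $f=P/(t^kQ)$, with $k\ge0$ and $Q(0)\ne0$. Define its **weight** and its **excess** with respect to $\alpha$ by
$$w(f)=k+2\deg Q,\qquad e_\alpha(f)=-\deg(\alpha-f)-w(f)\in\mathbb Z\cup\{+\infty\}.$$
Put $E(\alpha)=\sup_{f\in K(t)}e_\alpha(f)$. The first lemma collects standard facts.

**Lemma 1.**

(a) *We have $E(\alpha)\ge1$ and $m(\alpha)=2^{-E(\alpha)}$.*

(b) *The series $\alpha$ is optimal if and only if all $H_{n,l}$ are nonzero.*

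(c) *Let $L\supseteq K$, $\beta\in K((t^{-1}))$ and $g\in L(t)$. If $e_\beta(g)\ge1$, then $g\in K(t)$. In particular, $E(\beta)$ is the same over $K$ and over $L$.*

*Proof.* (a) The polynomial part of $\alpha$ has excess at least 1. For any representation $f=P/(t^kQ)$ we have $w(f)\le k+2\deg Q$. Hence
$$|Q|\,|Qt^k\alpha-P|=2^{k+2\deg Q}|\alpha-f|\ge2^{-e_\alpha(f)},$$
with equality for the representation that defines $w(f)$. Now take infima.

(b) We have $H_{n,l}=0$ exactly when some nonzero $Q$ of degree at most $l-1$ satisfies $\|Qt^n\alpha\|\le2^{-l-1}$. This implies $|Q|\,\|Qt^n\alpha\|\le1/4$. Conversely, that inequality gives $H_{n,l}=0$ with $l=\deg Q+1$.

(c) Write $g=P/(t^kQ)$ in lowest terms with $Q(0)\neq0$. The hypothesis says that $R=Qt^k\beta-P$ has $\deg R<-\deg Q$.

Choose a $K$-linear map $L\to K$ that does not kill the leading coefficient of $Q$. Apply it to the coefficients of $P,Q,R$, obtaining $P_1,Q_1,R_1$. Then $Q_1\ne0$, and no degree has increased. Since $\beta$ has coefficients in $K$, we have $R_1=Q_1t^k\beta-P_1$. The polynomial
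$$PQ_1-P_1Q=QR_1-Q_1R$$
has negative degree, so it is zero. Thus $g=P_1/(t^kQ_1)\in K(t)$. ∎

We now follow the excess through two operations.

**Lemma 2 (substitution).** *Let $\operatorname{char}K\ne2$, $\beta(t)=\alpha(t^2)$ and $g\in K(t)$.*

(a) *If $g(t)=h(t^2)$ with $h\in K(t)$, then $w(g)=2w(h)$ and $e_\beta(g)=2e_\alpha(h)$.*

(b) *If $g\notin K(t^2)$, then $e_\beta(g)\le0$.*

*Proof.* The substitution $t\mapsto t^2$ doubles degrees and preserves coprimality. This gives (a).

For (b), write $g=P/(t^kQ)$ in lowest terms with $Q(0)\neq0$. The function $g(t)-g(-t)$ is nonzero, and multiplying it by $t^kQ(t)Q(-t)$ gives a polynomial. So its degree is at least $-w(g)$. Since $\beta$ is even,
$$g(t)-g(-t)=(\beta-g)(-t)-(\beta-g)(t),$$
and this has degree at most $\deg(\beta-g)$. Hence $\deg(\beta-g)\ge-w(g)$. ∎

**Lemma 3 (division).** *Let $\pi\ne t$ be a monic irreducible polynomial of degree $d$, with valuation $v_\pi$. Let $C\in K[t]$, $\beta\in K((t^{-1}))$ and $g\in K(t)$, and put*
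$$\alpha=\frac{\beta+C}{\pi},\qquad f=\frac{g+C}{\pi}.$$

(a) *If $v_\pi(g+C)>0$, then $w(f)=w(g)$ and $e_\alpha(f)=e_\beta(g)+d$.*

(b) *If $v_\pi(g+C)\le0$, then $w(f)=w(g)+2d$ and $e_\alpha(f)=e_\beta(g)-d$.*

*Proof.* We have $-\deg(\alpha-f)=-\deg(\beta-g)+d$. At every irreducible polynomial other than $\pi$, the functions $f$ and $g$ have the same pole order. In case (a), neither has a pole at $\pi$. In case (b), the pole orders of $g$ and $f$ at $\pi$ are $-v_\pi(g+C)$ and $1-v_\pi(g+C)$ respectively. ∎

## 3. Proof of Theorem A

We prove the first step in the generality needed for Theorem D.

**Proposition 4.** *Let $\operatorname{char}K\ne2$, and let $\pi\in K[t^2]$ be monic of degree $d$ and irreducible in $K[t]$. Let $C_0,C_1,\ldots$ be polynomials of degree less than $d$, none of which lies in $K[t^2]$. For $j\ge0$ put*
$$F_j(t)=\sum_{h\ge0}\frac{C_{j+h}(t^{2^h})}{\pi(t)\pi(t^2)\pi(t^4)\cdots\pi(t^{2^h})}.$$
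*Then $E(F_j)\le d$ for every $j$.*

*Proof.* The term with index $h$ has degree at most $-2^h$. So the series converges in $t^{-1}K[[t^{-1}]]$, and
$$F_j(t)=\frac{F_{j+1}(t^2)+C_j(t)}{\pi(t)}.\tag{2}$$

Suppose that $e_{F_j}(f)>d$ for some pair $(j,f)$. Choose such a pair with $w(f)$ minimal. Put $\beta(t)=F_{j+1}(t^2)$ and $g=\pi f-C_j$. Lemma 3 gives
$$e_\beta(g)\ge e_{F_j}(f)-d>0.$$
By Lemma 2(b), $g(t)=h(t^2)$ for some $h\in K(t)$.

We claim that $v_\pi(g+C_j)\le0$. Suppose not. The automorphism $t\mapsto-t$ fixes $\pi$ and $g$, so also $v_\pi(g+C_j(-t))>0$. Then $\pi$ divides $C_j(t)-C_j(-t)$. This is impossible, because that polynomial is nonzero and has degree less than $d$.

Lemmas 3(b) and 2(a) now give
$$w(f)=2w(h)+2d,\qquad e_{F_j}(f)=2e_{F_{j+1}}(h)-d.$$
Thus $e_{F_{j+1}}(h)>d$ and $w(h)<w(f)$, contradicting minimality. ∎

The second step lowers $E$ by passing to a larger field. It works in every characteristic.

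**Proposition 5.** *Let $L\supsetneq K$, $\beta\in K((t^{-1}))$ and $c\in L\setminus K$. Then $\alpha=(\beta+c)/(t-1)$ satisfies*
$$E(\alpha)\le\max\{1,\ E(\beta)-1\}.$$

*Proof.* Let $f\in L(t)$ and put $g=(t-1)f-c$. We apply Lemma 3 over $L$, with $\pi=t-1$ and $C=c$.

If $e_\beta(g)\le0$, then $e_\alpha(f)\le1$ in either case of that lemma.

If $e_\beta(g)\ge1$, then $g\in K(t)$ by Lemma 1(c). So either $g$ has a pole at 1, or $g(1)\in K$. Since $c\notin K$, the function $g+c$ has no zero at 1. Lemma 3(b) gives $e_\alpha(f)=e_\beta(g)-1\le E(\beta)-1$. ∎

**Proof of Theorem A.** Proposition 4, with $\pi=t^2-\gamma$ and all $C_j=t$, gives $E(\Phi_\gamma)\le2$. The coefficient of $t^{-2}$ in $\Phi_\gamma$ is zero, so $\Phi_\gamma$ is not optimal. Hence $E(\Phi_\gamma)=2$, which is part 1. Part 2 follows from Proposition 5. ∎

## 4. Proof of Theorem B

**Three letters suffice.** Let $K$ be the prime field of $L$. By hypothesis, $-1$ is not a square in $K$. Put $\lambda_n=1-2f_n$ and $\Lambda=\sum_{n\ge1}\lambda_nt^{-n}$. Since $\lambda_{2n}=\lambda_n$ and $\lambda_{2j+1}=(-1)^j$,
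$$\Lambda(t)=\Lambda(t^2)+\frac{t}{t^2+1}.$$
Using $\lambda_1=\lambda_2=1$, define
$$\Phi=\tfrac12\bigl(t+1-(t^2-1)\Lambda\bigr)=\sum_{n\ge1}(f_{n+2}-f_n)t^{-n}.$$
Up to a shift, these coefficients form the Pagoda sequence of [ANL]. We compute
$$2(t^2+1)\Phi(t)=(t^2+1)(t+1)-t(t^2-1)-(t^4-1)\Lambda(t^2)=2\Phi(t^2)+2t.$$
So $\Phi$ satisfies (1) with $\gamma=-1$, and $\Phi=\Phi_{-1}$.

The coefficient of $t^{-n}$ in $(\Phi+c)/(t-1)$ is
$$c+\sum_{j=1}^{n-1}(f_{j+2}-f_j)=c+f_n+f_{n+1},$$
because $f_1=f_2=0$. Theorem A and Lemma 1(b) give the first assertion.

**Two letters do not.** This bound is observed in [E]. We give a proof valid over any field.

Suppose a sequence on two letters $x,y$ has no vanishing Hankel determinant. If $2l+1$ consecutive terms satisfy a linear recurrence of order $l$, then a determinant of size $l+1$ vanishes. So the sequence is not eventually periodic. It also avoids the following blocks and their images under $x\leftrightarrow y$:

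| block | recurrence |
|---|---|
| $xxx$ | period 1 |
| $xyxyx$ | period 2 |
| $xyyxyyx$ | period 3 |
| $xyyxxyy$ | $a_{n+3}=a_{n+2}-a_{n+1}+a_n$ |
| $xyyxyxxyyxyxx$ | period 6 |

List the lengths of the maximal runs of equal letters, omitting the first run. By the first row, this is an infinite word on $\{1,2\}$. By the other four rows, it avoids $111$, $212$, $222$ and $21122112$.

The first three exclusions show that, from some point on, the 1s occur exactly in pairs, separated by one or two 2s. The last exclusion rules out two. So the word of run lengths ends in $112\,112\,112\cdots$. The sequence is then eventually periodic, a contradiction. ∎

## 5. Proof of Theorem C

In this section $|\cdot|$ denotes the absolute value $|\cdot|_v$ on $K$. Assume first that $|u|\ge6$.

Let $a=(a_n)_{n\ge0}$ have all $H_{n,l}\ne0$, and set $H_{n,0}=1$. For $n,l\ge0$ put
$$h_{n,l}=\frac{H_{n,l+1}}{H_{n,l}},\qquad \xi_{n,l}=\frac{h_{n+1,l}}{h_{n,l}},\qquad \eta_{n,l}=\frac{h_{n,l+1}}{h_{n+1,l}}.$$
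Call such a sequence **admissible** if all $|\xi_{n,l}|$ and $|\eta_{n,l}|$ are at most $\frac32|u|$.

**Lemma 6.** *If $a$ is admissible, so is the sequence $a'$ defined by $a'_{2n}=a_n$ and $a'_{2n+1}=ua_n$.*

*Proof.* Primes denote quantities attached to $a'$, and $\doteq$ denotes equality up to sign.

**Step 1: orthogonal polynomials.** Let $\mathcal L$ be the linear form on $K[z]$ with $\mathcal L(z^n)=a_n$. Since $H_{n,l}\ne0$, there is a unique monic polynomial $Q_{n,l}$ of degree $l$ with
$$\mathcal L(z^{n+i}Q_{n,l})=0\qquad(0\le i<l).$$
Explicitly, $H_{n,l}Q_{n,l}(z)$ is the determinant $H_{n,l+1}$ with its last row replaced by $(1,z,\dots,z^l)$. This shows that $\mathcal L(z^{n+l}Q_{n,l})=h_{n,l}$. Subtracting $z$ times each column from the next gives
$$\det(a_{n+i+j+1}-za_{n+i+j})_{0\le i,j<l}\doteq H_{n,l}Q_{n,l}(z).\tag{3}$$
We also have the quotient–difference relations
$$Q_{n,l+1}=zQ_{n+1,l}-\xi_{n,l}Q_{n,l},\qquad Q_{n+1,l+1}=Q_{n,l+1}-\eta_{n,l}Q_{n+1,l}.\tag{4}$$
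Indeed, each right side is monic of degree $l+1$ and satisfies the first $l$ conditions that define the left side. The remaining conditions are $h_{n+1,l}-\xi_{n,l}h_{n,l}=0$ and $h_{n,l+1}-\eta_{n,l}h_{n+1,l}=0$, which hold by definition.

**Step 2: these polynomials do not vanish at $u^2$.** Put
$$W_{n,l}=Q_{n,l}(u^2),\qquad X_{n,l}=\frac{W_{n+1,l}}{W_{n,l}},\qquad Y_{n,l}=\frac{W_{n,l+1}}{u^2W_{n+1,l}}.$$
As long as the denominators are nonzero, (4) gives
$$X_{n,0}=1,\qquad Y_{n,l}=1-\frac{\xi_{n,l}}{u^2X_{n,l}},\qquad X_{n,l+1}=1-\frac{\eta_{n,l}}{u^2Y_{n,l}}.\tag{5}$$
Both $|\xi_{n,l}/u^2|$ and $|\eta_{n,l}/u^2|$ are at most $3/(2|u|)\le1/4$. Start from $W_{n,0}=W_{n+1,0}=1$ and use induction along $X_{n,0},Y_{n,0},X_{n,1},Y_{n,1},\dots$. We obtain
$$W_{n,l}\ne0,\qquad |X_{n,l}-1|\le\tfrac12,\qquad |Y_{n,l}-1|\le\tfrac12.\tag{6}$$

**Step 3: the determinants of $a'$.** We claim that
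$$\begin{aligned}
H'_{2n,2l}&\doteq H_{n,l}\cdot H_{n,l}W_{n,l},&
H'_{2n,2l+1}&\doteq H_{n,l+1}\cdot H_{n,l}W_{n,l},\\
H'_{2n+1,2l}&\doteq H_{n+1,l}\cdot H_{n,l}W_{n,l},\quad&
H'_{2n+1,2l+1}&\doteq uH_{n,l+1}\cdot H_{n+1,l}W_{n+1,l}.
\end{aligned}\tag{7}$$
These are the factorisations of [B, §5] combined with (3).

To check them, let $R_i=(a'_{i+j})_{j\ge0}$ and $\tilde a_i=a_{i+1}-u^2a_i$. The row $R_{2i+1}-uR_{2i}$ has entry 0 in column $2j$ and $\tilde a_{i+j}$ in column $2j+1$. The row $R_{2i+2}-uR_{2i+1}$ has entry $\tilde a_{i+j}$ in column $2j$ and 0 in column $2j+1$.

- In $H'_{2n,2l}$ and $H'_{2n,2l+1}$, replace $R_{2i+1}$ by $R_{2i+1}-uR_{2i}$ for $n\le i<n+l$.
- In $H'_{2n+1,2l}$, replace $R_{2i+2}$ by $R_{2i+2}-uR_{2i+1}$ for $n\le i<n+l$.
- In $H'_{2n+1,2l+1}$, replace $R_{2i+1}$ by $R_{2i+1}-uR_{2i}$ for $n<i\le n+l$.

After reordering rows and columns, each matrix is block triangular. The $l$ changed rows give a Hankel determinant of $\tilde a$. By (3), this is the factor after the dot in (7). The unchanged rows, restricted to the remaining columns, give the factor before the dot. This proves (7), and so all $H'_{n,l}$ are nonzero.

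**Step 4: the bounds.** Write $X=X_{n,l}$, $Y=Y_{n,l}$ and $X^+=X_{n,l+1}$. By the definitions and (5),
$$X_{n+1,l}Y_{n+1,l}=X^+Y,\qquad \xi_{n,l}=u^2X(1-Y),\qquad \eta_{n,l}=u^2Y(1-X^+).$$
Taking quotients in (7) gives the following values, up to sign.

| index | $h'$ | $\xi'$ | $\eta'$ |
|---|---|---|---|
| $(2n,2l)$ | $h_{n,l}$ | $uX$ | $uY$ |
| $(2n,2l+1)$ | $u^2XY\,h_{n,l}$ | $u(1-Y)$ | $u(1-X^+)$ |
| $(2n+1,2l)$ | $uX\,h_{n,l}$ | $u(1-Y)$ | $uY$ |
| $(2n+1,2l+1)$ | $uY\,h_{n+1,l}$ | $uX^+$ | $u(1-X^+)$ |

By (6), every entry in the last two columns has absolute value at most $\frac32|u|$. ∎

**Proof of Theorem C.** Suppose $|u|\ge6$. Put $\rho=1/u$ and $a_n=\rho^{\binom n2}$. Since $a_{n+i+j}=a_{n+i}\,a_j\,(\rho^{n+i})^j$, Vandermonde's formula shows that all $H_{n,l}$ are nonzero and that
$$h_{n,l}=\rho^{\binom{n+l}2+\binom l2+nl}\prod_{i=0}^{l-1}(\rho^l-\rho^i).$$
Hence $\xi_{n,l}=\rho^{n+2l}$ and $\eta_{n,l}=\rho^{n+l}(\rho^{l+1}-1)$. These have absolute value at most 2, so $a$ is admissible.

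Apply Lemma 6 to this sequence $k$ times. Since $a_0=1$, the result is an admissible sequence whose $n$th term is $u^{s(n)}$ for $n<2^k$. Each Hankel determinant of $g_u$ involves only finitely many terms, so it is nonzero. Thus $g_u$ is optimal.

Now write $H_{n,l}(u)$ for the determinants of $g_u$. They are polynomials in $u$ with integer coefficients. For $0\le j<2^k$ we have $s(2^k-1-j)=k-s(j)$. Reversing the rows and columns therefore gives, for $2^k\ge n+2l$,
$$H_{n,l}(u)=u^{kl}H_{2^k+1-n-2l,\;l}(1/u).$$
This symmetry, also used in [B], settles the case $|u|\le1/6$.

Finally, let $u\in\mathbb C^*$ satisfy $H_{n,l}(u)=0$ for some $n,l$. This polynomial does not vanish at 6, so $u$ is algebraic. We apply what we have proved to the absolute values of $\mathbb Q(u)$.

Every positive power of a non-archimedean absolute value is again an absolute value. So $|u|_v=1$ at every finite place, and $u$ is a unit. The archimedean places show that all conjugates of $u$ lie in $1/6<|z|<6$.

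If $u$ has degree at most $D$, its minimal polynomial therefore has integer coefficients of absolute value at most $7^D$. There are only finitely many such polynomials. ∎

## 6. Proof of Theorem D

Fix $k\ge1$. Let $\gamma$ generate $\mathbb F_{q^k}^*$, and let $\varpi$ be its minimal polynomial over $\mathbb F_q$. Since $q$ is odd, $\gamma$ is not a square in $\mathbb F_{q^k}$. So $\sqrt\gamma$ has degree $2k$ over $\mathbb F_q$, and $\pi(t)=\varpi(t^2)$ is irreducible of degree $d=2k$.

In Proposition 4 there are $N=q^{2k}-q^k$ choices for each $C_j$. Choose them independently and uniformly, and let $\mu$ be the distribution of $F_0$. Every resulting series has $m(F_0)\ge2^{-d}$.

Suppose two choices $(C_j)$ and $(C_j^*)$ first differ at index $h$. Iterating (2) gives
$$F_0-F_0^*=\frac{(C_h-C_h^*)(t^{2^h})+(F_{h+1}-F_{h+1}^*)(t^{2^{h+1}})}{\pi(t)\pi(t^2)\cdots\pi(t^{2^h})}.$$
The numerator is a nonzero polynomial plus a series of negative degree. Hence $|F_0-F_0^*|>2^{-d2^{h+1}}$.

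Let $U$ be a Borel set of diameter $\rho$ with $0<\rho\le2^{-d}$. Let $J$ be the largest integer with $d2^J\le\log_2(1/\rho)$. All choices with $F_0\in U$ share the same $C_0,\dots,C_{J-1}$. With $A_k=\log_2N$, it follows that
$$\mu(U)\le N^{-J}\le\left(\frac{2d}{\log_2(1/\rho)}\right)^{A_k}.$$
Also, $\mu$ has no atoms. Summing over a cover shows that the set of counterexamples has positive $h_{A_k}$-measure. It therefore has infinite $h_A$-measure for all $0<A<A_k$. Since $A_k\to\infty$ as $k\to\infty$, the theorem follows. ∎

The normalisation $|\alpha|=q^{\deg\alpha}$ used in [BPZ] changes these measures only by a constant factor.
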